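\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate{label=\rm{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}

\title[Torelli for elliptic surfaces without a section]{A note on the Torelli problem for elliptic surfaces without a section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the generic Torelli theorem for simply connected elliptic surfaces with a section does not extend to their Tate--\v{S}afarevi\v{c} twists. For every odd $p_g\geq 3$, we find a component of the moduli space of polarized surfaces on which the period map is not generically injective. Unpolarized counterexamples exist for every $p_g\geq 2$.
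\end{abstract}

\maketitle

\section{Introduction}

This note concerns the question whether a general elliptic surface can be recovered from the Hodge structure on its second integral cohomology. Simply connected minimal elliptic surfaces with $p_g\geq 2$ fall into three classes:
\begin{enumerate}
\item the fibration has a section;
\item the fibration has a multiple fiber;
\item the fibration has neither.
\end{enumerate}
For the first class, a generic Torelli theorem was obtained by Chakiris \cite{chakiris}, and Shepherd-Barron \cite{sb} proved one that also allows irregular surfaces. The known exceptions among surfaces with a section include certain isotrivial families, see \cite{kloosterman}, and the case $p_g=q=1$ studied by Engel, Greer and Ward \cite{egw}. For the second class one does not expect a Torelli theorem, because a multiple fiber can be moved without changing the periods.

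The surfaces in the third class are the Tate--\v{S}afarevi\v{c} twists of those in the first. An algebraic twist has no more moduli than its Jacobian, so it is natural to expect that Chakiris' theorem carries over. To our knowledge this has remained open. We show that it does not.

We say that \emph{generic Torelli holds} for an irreducible component $\mathfrak M$ of the moduli space of polarized surfaces if, on some non-empty Zariski open subset of $\mathfrak M$, a point $(X,h)$ is determined by the lattice $H^2(X,\Z)$ with its Hodge structure and the class $h$. We use the full lattice and not only its primitive part. In this form the statement is true for K3 surfaces.

\begin{theorem}[Thm.\ \ref{thm:polarized}]\label{thm:main}
Let $p_g\geq 3$ be odd. The moduli space of polarized surfaces has an irreducible component $\mathfrak M$ of dimension $10p_g+8$, whose general member is a simply connected minimal elliptic surface of geometric genus $p_g$ with integral fibers, and for which generic Torelli fails.

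More precisely, every non-empty Zariski open subset of $\mathfrak M$ contains points $(X,h)$ and $(Y,h')$ such that $X$ and $Y$ are not birational and there is a Hodge isometry
$$H^2(X,\Z)\simeq H^2(Y,\Z)\quad\text{with}\quad h\longmapsto h'.$$
\end{theorem}

Without the polarization, there is no condition on the parity of $p_g$. Recall that the \emph{index} of an elliptic surface is the greatest common divisor of the degrees of its multisections.

\begin{theorem}[Thm.\ \ref{thm:unpolarized}]\label{thm:second}
Let $p_g\geq 2$, and let $n=5$ or $n\geq 7$ be such that $(p_g+1)n$ is even. A very general simply connected elliptic surface with a section and geometric genus $p_g$ has two projective twists $X$ and $Y$ of index $n$ which are not birational, while $H^2(X,\Z)$ and $H^2(Y,\Z)$ are Hodge isometric.
\end{theorem}

The N\'eron--Severi lattice of a very general twist $X$ has rank two and contains two isotropic lines, one of which is spanned by the fiber class. On a K3 surface without $(-2)$-curves, the other line defines a second elliptic fibration. These pairs of fibrations were studied by van Geemen \cite{vangeemen}, and Meinsma and Shinder \cite{ms} determined when the two are coprime Jacobians of each other. For $p_g=1$, the lattice isometry that we use is a form of their result. For $p_g\geq2$ the elliptic fibration on $X$ is unique. The second isotropic class is nevertheless the fiber class of an elliptic fibration, but this fibration lives on a different surface $Y$.

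Two further facts are needed for Theorem \ref{thm:main}: the class halfway between the two isotropic classes has to be ample, and $X$ and $Y$ have to lie in one component of the moduli space. We obtain both by specializing to finite covers of K3 surfaces. This is the reason for the parity condition, and we do not settle the polarized problem for even $p_g$. Note also that our isometries do not respect the canonical classes. The theorems therefore say nothing against a Torelli statement in which $K_X$ is part of the data.

The paper is organized as follows. Section \ref{sec:twists} describes the twists and their periods. The Hodge isometry is constructed in Section \ref{sec:isometry}, where we prove Theorem \ref{thm:second}. Covers of K3 surfaces are treated in Section \ref{sec:covers}, and Theorem \ref{thm:main} is proved in Section \ref{sec:moduli}. Appendix \ref{sec:lattice} contains the lattice computation.

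All varieties are defined over $\mathbb C$. A property holds for a very general point of a connected complex manifold if it holds outside a countable union of proper closed analytic subsets.

\section{Elliptic surfaces and their twists}\label{sec:twists}

The material in this section is essentially classical, see \cite[Ch.\ I]{fm} and \cite{miranda}. We include proofs for the statements on twists in order to fix the markings.

\subsection{Surfaces with a section}

Fix an integer $\chi\geq 2$. Let
$$U_\chi\subset H^0(\PP^1,\mathcal O(4\chi))\oplus H^0(\PP^1,\mathcal O(6\chi))$$
be the open set of pairs $s=(a_4,a_6)$ for which the Weierstrass equation $y^2=x^3+a_4x+a_6$ defines a smooth elliptic surface $\pi\colon J_s\to\PP^1$. It has dimension $10\chi+2$. The group $\GL_2$ acts on $U_\chi$ with finite stabilizers, and its orbits are the isomorphism classes of the fibrations.

The surface $J=J_s$ is simply connected, has integral fibers and satisfies $p_g=\chi-1$. Let $F$ and $O$ be the classes of a fiber and of the zero section. Then $O^2=-\chi$ and $K_J=(\chi-2)F$. We write
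$$\Lambda\coloneqq H^2(J,\Z)=\langle F,O\rangle\oplus T,\qquad T\coloneqq\langle F,O\rangle^\perp .$$
The lattice $T$ is even, unimodular and indefinite, and $H^{2,0}(J)\subset T_{\mathbb C}$. The class
$$e\coloneqq O+\tfrac{\chi}{2}F\in\Lambda_\Q$$
satisfies $e^2=0$ and $e\cdot F=1$.

For very general $s$, the surface $J_s$ has the following two properties.
\begin{enumerate}[label=\rm{(G\arabic*)}]
\item\label{G1} The Picard number is two, i.e., $T_\Q$ contains no non-zero Hodge class.
\item\label{G2} No non-trivial automorphism of $\PP^1$ preserves the $j$-function.
\end{enumerate}
The first is the Noether--Lefschetz theorem of Cox \cite{cox} for $\chi\geq 3$, and is standard for K3 surfaces. The second holds because an automorphism preserving $j$ permutes the zeros of $a_4$, which are $4\chi\geq 8$ general points.

\subsection{The periods of a twist}

The smooth locus $\mathcal G\subset J$ of $\pi$ is a group scheme over $\PP^1$ which acts on $J$. Its Lie algebra is $\mathcal L=\mathcal O(-\chi)$, and $H^{2,0}(J)=H^0(\PP^1,K_{\PP^1}\otimes\mathcal L^{-1})$.

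Let $V_0=\PP^1\setminus\{\infty\}$ and $V_\infty=\PP^1\setminus\{0\}$, and let $u$ be a holomorphic section of $\mathcal L$ on $V_0\cap V_\infty$. We glue $J|_{V_\infty}$ to $J|_{V_0}$ by the translation by $\exp(u)$. The result is a compact complex surface $X$ with an elliptic fibration, locally isomorphic to $\pi$ over the base. Up to isomorphism, it only depends on the class of $\exp(u)$ in the analytic cohomology group $H^1(\PP^1,\mathcal G)$.

Write $u=u_0-u_\infty$ with $u_i$ a $C^\infty$-section of $\mathcal L$ on $V_i$. The forms $\bar\partial u_i$ glue to a form $\xi\in A^{0,1}(\PP^1,\mathcal L)$, and we put
$$c(\omega)\coloneqq\int_{\PP^1}\xi\wedge\omega\qquad\text{for }\omega\in H^0(\PP^1,K_{\PP^1}\otimes\mathcal L^{-1}).$$
By Serre duality, $[u]\mapsto c$ is an isomorphism $H^1(\PP^1,\mathcal L)\simeq H^{2,0}(J)^\vee$. The translations by $\exp(u_0)$ and $\exp(u_\infty)$ glue to a diffeomorphism $J\to X$ over $\PP^1$, whose isotopy class does not depend on the choice of the $u_i$. We use it to identify $H^2(X,\Z)$ with $\Lambda$.

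For K3 surfaces, the next lemma is the familiar description of a degenerate twistor line, cf.\ \cite{verbitsky}.

\begin{lemma}\label{lem:periods}
We have $H^{2,0}(X)=\{\omega+c(\omega)F\mid\omega\in H^{2,0}(J)\}$.
\end{lemma}

\begin{proof}
Near a smooth fiber, a holomorphic two-form is of the form $\alpha(\tau)\,dz\wedge d\tau$, where $\tau$ is a coordinate on the base and $z$ is a linear coordinate on $\mathcal L$. It is invariant under translation by holomorphic sections. Hence the holomorphic two-forms on $X$ are given in the two charts by the holomorphic two-forms $\omega$ on $J$. The pullback of $\omega$ under $z\mapsto z+u_i(\tau)$ is $\omega+\pi^*(\xi\wedge\omega)$. This identity extends over the singular fibers by continuity, and the class of the right-hand side is $\omega+c(\omega)F$.
\end{proof}

For $B\in T_\Q$, let $X_B=X_{s,B}$ be the twist with $c(\omega)=B\cdot\omega$. Consider the isometry $E_B$ of $\Lambda_\Q$ given by
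$$E_B(F)=F,\qquad E_B(t)=t+(B\cdot t)F\ \text{ for }t\in T_\Q,\qquad E_B(e)=e-B-\tfrac{B^2}{2}F.$$
Its inverse is $E_{-B}$. By Lemma \ref{lem:periods}, it is a rational Hodge isometry
$$E_B\colon H^2(J,\Q)\xrightarrow{\ \sim\ }H^2(X_B,\Q).$$
In particular, $F$ and $e_B\coloneqq E_B(e)$ are isotropic Hodge classes on $X_B$. Their sum has positive square, so $X_B$ is projective \cite[Ch.\ IV.6]{bhpv}. Under \ref{G1} they span $\NS(X_B)_\Q$.

\subsection{Isomorphisms between twists}

\begin{lemma}\label{lem:translate}
For $t\in T$ we have $X_{B+t}\simeq X_B$.
\end{lemma}

\begin{proof}
The map $T_\Q\to H^1(\PP^1,\mathcal G)$ is a homomorphism, so it suffices to show that it kills $t$. By Lemma \ref{lem:periods}, the integral class $O-t$ is orthogonal to $H^{2,0}(X_t)$. Thus the projective surface $X_t$ carries a line bundle of degree one on the fibers. By Riemann--Roch on the generic fiber, it has a section. A section lies in the smooth locus of the fibration and trivializes the torsor.
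\end{proof}

\begin{lemma}\label{lem:noniso}
Assume that $\chi\geq3$ and that $s$ satisfies \ref{G1} and \ref{G2}. If $X_B$ and $X_{B'}$ are birational, then $B'\equiv\pm B\pmod T$.
\end{lemma}

\begin{proof}
Both surfaces are minimal of Kodaira dimension one. A birational map $\varphi\colon X_B\dashrightarrow X_{B'}$ is therefore an isomorphism respecting the fibrations. By \ref{G2}, it induces the identity on $\PP^1$. On a fiber with $j\neq0,1728,\infty$, it multiplies $dz$ by a sign $\varepsilon$, which is constant by continuity. Hence
$$\varphi^*\bigl(\omega+(B'\cdot\omega)F\bigr)=\varepsilon\bigl(\omega+(B\cdot\omega)F\bigr)\qquad\text{for all }\omega\in H^{2,0}(J).$$
As $\varphi^*O\cdot F=1$, we can write $\varphi^*O=O+t+bF$ with $t\in T$ and $b\in\Z$. Pairing the displayed equation with $\varphi^*O$ gives $B'\cdot\omega=\varepsilon(B+t)\cdot\omega$. So $B'-\varepsilon(B+t)\in T_\Q$ is a Hodge class, and it vanishes by \ref{G1}.
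\end{proof}

\section{Exchanging the two isotropic classes}\label{sec:isometry}

It is convenient to place the integral cohomology of all twists inside the single Hodge structure $H^2(J,\Q)$. We set
$$\Lambda_B\coloneqq E_{-B}(\Lambda)\subset H^2(J,\Q),$$
so that $E_B\colon\Lambda_B\to H^2(X_B,\Z)$ is a Hodge isometry. The lattice $\Lambda_B$ is generated by
\begin{equation}\label{eq:generators}
F,\qquad t-(B\cdot t)F\quad(t\in T),\qquad e+B-\tfrac{B^2+\chi}{2}F .
\end{equation}
It is unimodular, so a rational class belongs to it exactly when it pairs integrally with these generators. For $a,b\in\Q$ and $y\in T_\Q$, this shows that $ae+y+bF$ lies in $\Lambda_B$ if and only if
\begin{equation}\label{eq:membership}
a\in\Z,\qquad y-aB\in T,\qquad b+y\cdot B-a\,\tfrac{B^2+\chi}{2}\in\Z .
\end{equation}

Let $n$ be a positive integer such that $\chi n$ is even. For $v\in T$, put
$$d(v)\coloneqq\tfrac12\bigl(v^2-\chi n^2\bigr)\in\Z .$$
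Note that $d(v)\equiv v^2/2\pmod n$.

\begin{lemma}\label{lem:NS}
Let $B=v/n$, and assume that $d=d(v)$ is coprime to $n$. Then $B$ has order $n$ in $T_\Q/T$, and
$$\Lambda_B\cap\langle e,F\rangle_\Q=\Z F\oplus\Z H,\qquad\text{where } H=ne+\tfrac dnF .$$
We have $H^2=2d$, $H\cdot F=n$ and $n^2e=nH-dF$.
\end{lemma}

\begin{proof}
If a prime $\ell\mid n$ divided $v$ in the even lattice $T$, it would divide $v^2/2$ and hence $d$. This proves the first claim. For $y=0$, the first two conditions in \eqref{eq:membership} now say that $n\mid a$. For $a=n$, the third reads $b\equiv(v^2+\chi n^2)/2n\equiv d/n\pmod\Z$.
\end{proof}

Let $\sigma$ be the isometry of $H^2(J,\Q)$ given by
$$\sigma(F)=n^2e,\qquad\sigma(n^2e)=F,\qquad\sigma|_{T_\Q}=\mathrm{id}.$$
It is the identity on $H^{2,0}(J)$ and hence a Hodge isometry. It carries the lattice of one twist to the lattice of another.

\begin{proposition}\label{prop:swap}
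Let $B=v/n$ be as in Lemma \ref{lem:NS}, and let $k$ be an integer with $kd\equiv-1\pmod n$. Then $\sigma(\Lambda_B)=\Lambda_{kB}$. Consequently, there is a Hodge isometry
$$\Phi\coloneqq E_{kB}\circ\sigma\circ E_{-B}\colon H^2(X_B,\Z)\xrightarrow{\ \sim\ }H^2(X_{kB},\Z)$$
with $\Phi(F)=n^2e_{kB}$ and $\Phi(n^2e_B)=F$.
\end{proposition}

The equality of lattices is verified in Appendix \ref{sec:lattice}.

\begin{theorem}\label{thm:unpolarized}
Let $\chi\geq3$, let $n=5$ or $n\geq7$ be such that $\chi n$ is even, and let $s\in U_\chi$ be very general. Then $J_s$ has two projective twists of index $n$ which are not birational and have Hodge isometric second integral cohomology.
\end{theorem}

\begin{proof}
There is an integer $d$ coprime to $n$ with $d\not\equiv\pm1\pmod n$. Since $T$ contains a hyperbolic plane, we can choose $v\in T$ with $d(v)=d$. Let $B$ and $k$ be as in Proposition \ref{prop:swap}, which provides the isometry between $X_B$ and $X_{kB}$. As $d(kv)\equiv k^2d$ is also coprime to $n$, both surfaces have index $n$ by \ref{G1} and Lemma \ref{lem:NS}. Finally, $k\not\equiv\pm1\pmod n$ and $B$ has order $n$, so they are not birational by Lemma \ref{lem:noniso}.
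\end{proof}

\begin{remark}
The surface $X_{kB}$ is a relative Picard surface of $X_B$ of degree coprime to the index. By Bridgeland \cite{bridgeland}, the two surfaces are therefore also derived equivalent.
\end{remark}

\section{Covers of elliptic K3 surfaces}\label{sec:covers}

Put
$$h_B\coloneqq F+n^2e_B .$$
In the situation of Proposition \ref{prop:swap}, this is an integral class with $\Phi(h_B)=h_{kB}$. We now choose $B$ in such a way that $h_B$ is ample on the very general twist and that $B$ and $kB$ are related by monodromy.

\subsection{The choice of the twist}

From now on, let $\chi=2m$ with $m\geq2$. Let $n$ be the product of two distinct odd primes not dividing $m$. By the Chinese remainder theorem, there is an integer $k$ with
$$k^2\equiv1\pmod n,\qquad k\not\equiv\pm1\pmod n .$$
Replacing $k$ by $-k$ if necessary, we may assume that $k\not\equiv m\pmod n$. Choose $d_0\in\Z$ with $md_0\equiv-k\pmod n$. Then $d_0$ is coprime to $n$ and $d_0\not\equiv-1\pmod n$.

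Fix a point $s_0\in U_2$ satisfying \ref{G1}. We denote the corresponding K3 surface by $J_0$ and its lattice $T$ by $T_0$. The lattice $T_0$ is the orthogonal sum of two hyperbolic planes and two copies of $E_8(-1)$. We identify the sum of the two hyperbolic planes with the lattice of integral $2\times2$ matrices, where $w^2=2\det w$, and put
$$v_0\coloneqq\begin{pmatrix}1&0\\0&d_0\end{pmatrix}\in T_0,\qquad B_0\coloneqq v_0/n,\qquad S\coloneqq X_{s_0,B_0}.$$

\begin{lemma}\label{lem:K3nef}
The class $e_{B_0}$ is nef on the K3 surface $S$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:NS}, the quadratic form on $\NS(S)$ is
$$(xH+yF)^2=2x\bigl(d(v_0)x+ny\bigr),\qquad d(v_0)\equiv d_0\pmod n .$$
If it took the value $-2$, we would have $x=\pm1$ and $d_0\equiv-1\pmod n$, which was excluded. So $S$ contains no $(-2)$-curve, and its nef cone is the closure of the positive cone. The class $e_{B_0}$ is isotropic and has positive intersection with the nef class $F$, so it lies in this closure.
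\end{proof}

Let $g\colon\PP^1\to\PP^1$ be a map of degree $m$ such that the fibers of $J_0$ over its branch points are smooth. The base change of $J_0$ is then a smooth Weierstrass surface $J_{s_1}$ with $s_1\coloneqq g^*s_0\in U_\chi$. Let $G\colon J_{s_1}\to J_0$ be the projection. We have $G^*O=O$ and $G^*F=mF$, and hence $G^*e=e$ and $G^*T_0\subset T$. Put
$$v\coloneqq G^*v_0,\qquad B\coloneqq v/n .$$
Since $v^2=2md_0$, we have $d(v)\equiv-k\pmod n$. Thus $k\,d(v)\equiv-1\pmod n$, and Proposition \ref{prop:swap} applies to $B$ and $k$.

\begin{lemma}\label{lem:covernef}
The class $e_B$ is nef on $X_{s_1,B}$.
\end{lemma}

\begin{proof}
Let $u$ and $\xi$ be the gluing data of $S$. The base change $S'$ of $S$ along $g$ is the twist of $J_{s_1}$ given by $g^*u$ and $g^*\xi$. The Gysin map $G_*$ acts on holomorphic two-forms as the trace. So for $\omega\in H^{2,0}(J_{s_1})$ we get
$$\int_{\PP^1}g^*\xi\wedge\omega=\int_{\PP^1}\xi\wedge G_*\omega=B_0\cdot G_*\omega=B\cdot\omega .$$
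Therefore $S'=X_{s_1,B}$. If we mark $S'$ by means of the sections $g^*u_i$, then pullback along $S'\to S$ becomes $G^*$. Since
$$G^*e_{B_0}=e-B-\tfrac{mB_0^2}{2}F=e_B,$$
the assertion follows from Lemma \ref{lem:K3nef}.
\end{proof}

\subsection{Ampleness}

Let $\widetilde U$ be the universal cover of $U_\chi$, with a base point over $s_1$ that we also call $s_1$. Parallel transport identifies the lattices $\Lambda$ and $T$ at all points of $\widetilde U$, so $X_{s,B}$ is defined for every $s\in\widetilde U$. The periods $B\cdot\omega$ are holomorphic in $s$. We can thus choose the gluing section $u$ to be a Laurent polynomial with coefficients holomorphic in $s$. In this way, the $X_{s,B}$ form a smooth proper holomorphic family over $\widetilde U$, and their markings are compatible with parallel transport.

\begin{proposition}\label{prop:ample}
For very general $s\in\widetilde U$, the class $h_B$ is ample on $X_{s,B}$.
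\end{proposition}

\begin{proof}
Let $L\in\Lambda\cap\langle e_B,F\rangle_\Q$. This class is of type $(1,1)$ on every fiber. Locally on $\widetilde U$, it is therefore the class of a line bundle on the total space, and on each fiber it determines the line bundle since $q=0$. By semicontinuity, the set $Z_L\subset\widetilde U$ of points at which $L$ is effective is a closed analytic subset. If $L\cdot e_B<0$, then $s_1\notin Z_L$ by Lemma \ref{lem:covernef}.

Let $s$ satisfy \ref{G1} and lie outside these countably many proper subsets $Z_L$. Every curve $C\subset X_{s,B}$ then has class in $\langle e_B,F\rangle_\Q$ and satisfies $C\cdot e_B\geq0$ and $C\cdot F\geq0$. The two numbers cannot both vanish, because $[C]\neq0$. Hence $C\cdot h_B>0$. As $h_B^2=2n^2>0$, the Nakai--Moishezon criterion applies.
\end{proof}

\subsection{Monodromy}

We use the following standard consequence of the global Torelli theorem and the surjectivity of the period map for K3 surfaces polarized by a hyperbolic plane, see \cite{dolgachev} and \cite[Ch.\ 7]{huybrechts}: the monodromy group of the Weierstrass family over $U_2$, acting on $T_0$, is the group $\mathrm O^+(T_0)$ of isometries that preserve the two connected components of the period domain.

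\begin{proposition}\label{prop:monodromy}
There is a deck transformation $\gamma$ of $\widetilde U$ such that $X_{\gamma s,B}\simeq X_{s,kB}$ for all $s\in\widetilde U$.
\end{proposition}

\begin{proof}
Since $k^2\equiv1\pmod n$, there is a matrix $A\in\SL_2(\Z)$ congruent to the scalar matrix $k$ modulo $n$. Let it act on $T_0$ by left multiplication on the $2\times2$ matrices and trivially on their orthogonal complement. This isometry belongs to $\mathrm O^+(T_0)$, because $\SL_2(\mathbb R)$ is connected. It is therefore the monodromy along a loop in $U_2$ based at $s_0$.

The surfaces with smooth fibers over the branch points of $g$ form a non-empty Zariski open subset of $U_2$, whose fundamental group surjects onto that of $U_2$. So we may choose the loop in this subset. Base change along $g$ then gives a loop in $U_\chi$ which transports $B$ to
$$B'\coloneqq G^*(Av_0)/n\equiv kB\pmod T .$$
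The corresponding deck transformation $\gamma$ satisfies $X_{\gamma s,B}=X_{s,B'}$, and we conclude by Lemma \ref{lem:translate}.
\end{proof}

\section{The moduli space}\label{sec:moduli}

\subsection{Failure of generic Torelli}

We keep the notation of Section \ref{sec:covers}. Polarized manifolds with semiample canonical bundle and fixed Hilbert polynomial have a quasi-projective coarse moduli space \cite{viehweg}. Let $\widetilde U^\circ\subset\widetilde U$ be the open set on which $h_B$ is ample. By Proposition \ref{prop:ample}, its complement lies in a countable union of proper analytic subsets, so $\widetilde U^\circ$ is connected. The assignment
$$\mu\colon s\longmapsto(X_{s,B},h_B)$$
is a holomorphic map from $\widetilde U^\circ$ to the moduli space. The Zariski closure $\mathfrak M$ of its image is irreducible.

\begin{lemma}\label{lem:component}
The variety $\mathfrak M$ is an irreducible component of the moduli space and has dimension $10\chi-2$. Its general member is a simply connected minimal elliptic surface with integral fibers.
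\end{lemma}

\begin{proof}
The surface $X_{s,B}$ determines its elliptic fibration, and hence its Jacobian $J_s$. The fibers of $\mu$ thus have dimension at most $\dim\GL_2=4$, which gives $\dim\mathfrak M\geq10\chi-2$.

Let $\mathfrak M'$ be an irreducible component containing $\mathfrak M$. The elliptic fibration on $X_{s,B}$ is given by a pluricanonical system, so it extends to all small deformations, and integrality of the fibers is an open condition. Hence the general member of $\mathfrak M'$ is a twist of some $J_s$ with $s\in U_\chi$. Choose a variety $Z$ with a dominant quasi-finite map to $\mathfrak M'$ which carries a family of these surfaces, together with Weierstrass equations for their Jacobians. This gives a morphism $Z\to U_\chi$.

The algebraic twists of $J_s$ are classified by its Tate--\v{S}afarevi\v{c} group, which is isomorphic to $\Br(J_s)$ and hence countable. Each twist has countably many polarizations. So the preimage in $Z$ of a $\GL_2$-orbit is countable. As the stabilizers are finite, the map $\GL_2\times Z\to U_\chi$ has countable fibers. We obtain $\dim\mathfrak M'=\dim Z\leq10\chi-2$, and therefore $\mathfrak M'=\mathfrak M$.
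\end{proof}

Since $p_g=\chi-1=2m-1$, the following completes the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:polarized}
Every non-empty Zariski open subset $\mathfrak M^\circ\subset\mathfrak M$ contains points $(X,h)$ and $(Y,h')$ such that $X$ and $Y$ are not birational and there is a Hodge isometry $H^2(X,\Z)\simeq H^2(Y,\Z)$ sending $h$ to $h'$.
\end{theorem}

\begin{proof}
The set $\mu^{-1}(\mathfrak M^\circ)$ is the complement of a proper analytic subset in $\widetilde U^\circ$, so it is open and dense in $\widetilde U$. Let $\gamma$ be as in Proposition \ref{prop:monodromy}. By Baire's theorem, there is a point $s$ satisfying \ref{G1} and \ref{G2} such that both $s$ and $\gamma s$ lie in $\mu^{-1}(\mathfrak M^\circ)$. Set
$$(X,h)\coloneqq(X_{s,B},h_B),\qquad(Y,h')\coloneqq(X_{s,kB},h_{kB}).$$
Then $(X,h)=\mu(s)\in\mathfrak M^\circ$.

By Proposition \ref{prop:monodromy}, there is an isomorphism $X_{\gamma s,B}\simeq Y$. It preserves the canonical class and hence $F$. On a surface of Picard number two, there is exactly one rational isotropic divisor class of degree one on $F$. So the isomorphism identifies $e_B$ with $e_{kB}$, and thus $h_B$ with $h'$. This shows that $h'$ is ample and that $(Y,h')=\mu(\gamma s)\in\mathfrak M^\circ$.

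The Hodge isometry $\Phi$ of Proposition \ref{prop:swap} sends $h$ to $h'$. Since $B$ has order $n$ and $k\not\equiv\pm1\pmod n$, the surfaces $X$ and $Y$ are not birational by Lemma \ref{lem:noniso}.
\end{proof}

\subsection{Open questions}

Two natural problems are left by the above argument.

\begin{question}
Let $\chi\geq3$ be odd and let $B$ be as in Lemma \ref{lem:NS}. Is $e_B$ nef on the very general twist $X_{s,B}$? This is the main ingredient missing for Theorem \ref{thm:main} in the case of even $p_g$.
\end{question}

\begin{question}
On the covers of K3 surfaces in Section \ref{sec:covers}, the class $e_B$ is semiample. Does any positive multiple of $e_B$ remain effective on the very general twist?
\end{question}

\appendix

\section{The lattice computation}\label{sec:lattice}

We prove that $\sigma(\Lambda_B)=\Lambda_{kB}$ under the assumptions of Proposition \ref{prop:swap}. Both lattices are unimodular, so it is enough to show one inclusion. We check that the image $ae+y+bF$ under $\sigma$ of each generator in \eqref{eq:generators} satisfies the conditions \eqref{eq:membership} for $kB=kv/n$.

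Put $N\coloneqq\chi n^2/2$, so that $v^2=2d+2N$ and
$$\frac{(kB)^2+\chi}{2}=\frac{k^2d+(k^2+1)N}{n^2}.$$
We have
\begin{equation}\label{eq:divisibility}
n\mid 1+kd,\qquad n^2\mid 2N,\qquad n^2\mid(k^2+1)N .
\end{equation}
The last relation is clear if $\chi$ is even. If $\chi$ is odd, then $n$ is even, so $k$ is odd and $k^2+1$ is even.

\begin{enumerate}
\item The image of $F$ has $(a,y,b)=(n^2,0,0)$. Here $y-akB=-nkv\in T$, and the third expression in \eqref{eq:membership} is the integer $-k^2d-(k^2+1)N$.

\item The image of $t-(B\cdot t)F$ has $(a,y,b)=(-n(v\cdot t),\,t,\,0)$. Here $y-akB=t+k(v\cdot t)v\in T$. The third expression is
$$(v\cdot t)\,\frac{k(1+kd)+(k^2+1)N}{n},$$
which is an integer by \eqref{eq:divisibility}.

\item The image of $e+B-\frac{B^2+\chi}{2}F$ has $(a,y,b)=(-d-2N,\,v/n,\,1/n^2)$. Here
$$y-akB=\frac{1+kd+2kN}{n}\,v\in T .$$
The third expression, multiplied by $n^2$, equals
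$$1+2kd+2kN+(d+2N)\bigl(k^2d+(k^2+1)N\bigr).$$
By \eqref{eq:divisibility}, this is congruent to $(1+kd)^2\equiv0$ modulo $n^2$.
\end{enumerate}
In all three cases $a$ is an integer. Hence $\sigma(\Lambda_B)\subset\Lambda_{kB}$, which proves the proposition.\qed

\end{document}
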